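\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\axiom}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title{Threshold Elimination:\\ A Classification of Bottom-Consistent Recursive Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{GN} characterize \emph{regular recursive Borda rules} by five axioms, but their description of this class retains the consistency axiom and does not say which rules belong to it.
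Our first result lists these rules.
An alternative is eliminated when a weighted average of its centered Borda score and its total lead over lower-scoring alternatives is negative.
For each number of alternatives, the only freedom is the weight, which runs from the Nanson rule to the Baldwin rule, and one integer that settles ties.
Our second result removes \textit{Cancellation} and \textit{Weak Faithfulness}.
We characterize all anonymous and neutral recursive rules satisfying \textit{Bottom Consistency}, with no continuity assumption.
Apart from ties, each applies the same threshold formula to some positional score.
Such a rule is Condorcet consistent exactly when this score is the Borda score.
The classification also yields new axiomatizations of the Nanson rules.
\end{abstract}

\section{Introduction}
\subsection{Motivation}

An elimination procedure involves two decisions: how to evaluate the remaining alternatives, and where to draw the line between those that leave and those that stay.
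The rules of \citet{Baldwin} and \citet{Nanson} agree on the first, since both use the Borda score.
They disagree on the second, since Baldwin draws the line at the minimum score and Nanson at the average.

\citet{GN} bring both rules into one framework by adapting the axioms of \citet{Young74}.
Their Theorem~1 states that \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Cancellation}, and \textit{Bottom Independence} characterize the regular recursive Borda rules.
In such a rule the eliminated alternatives are those below a cutoff, which lies between the minimum and the average Borda score.
The dependence of the cutoff on the scores is not determined, however.
One of the conditions defining regularity is \textit{Bottom Consistency} itself, restated for score vectors.
Three members of the class, the Baldwin, strict Nanson, and Nanson rules, are then isolated by further axioms.

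This leaves two questions.
Which cutoffs are consistent?
And how much of the answer is due to consistency, rather than to \textit{Cancellation}, the axiom that ties the rule to majority margins?

We give three sets of results.
First, we solve the five axioms explicitly (Theorem~\ref{thm:borda}).
Let $s$ be the vector of Borda scores, centered to have sum zero.
For each number of alternatives there is a weight $\theta\in[0,1]$ such that $x$ is eliminated if
\begin{equation}\label{eq:intro}
(1-\theta)s_x+\theta\sum_{y}\max\{s_x-s_y,0\}
\end{equation}
is negative, and survives if it is positive.
We also determine all the ways of treating the value zero.
The Nanson rules have $\theta=0$, the Baldwin rule has $\theta=1$, and every intermediate weight gives a further regular rule.

Second, we classify the rules that remain when \textit{Cancellation} and \textit{Weak Faithfulness} are dropped and \textit{Anonymity}, which the five axioms imply, is kept (Theorems~\ref{thm:general} and~\ref{thm:scoring}).
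Formula~\eqref{eq:intro} still applies, with an arbitrary positional score in place of the Borda score.
Thus \textit{Cancellation} selects the score, while the shape of the cutoff comes from consistency and symmetry.
This is the counterpart for \textit{Bottom Consistency} of the theorem of \citet{Young75} on scoring functions.

Third, we show that the Condorcet criterion singles out the Borda score in this larger class (Theorem~\ref{thm:condorcet}), and we derive axiomatizations of the Nanson rules and of the rules that use one weight in all rounds (Theorem~\ref{thm:canonical}).

Section~\ref{sec:model} sets out the model.
Section~\ref{sec:borda} treats the Borda case and Section~\ref{sec:general} the general case.
Sections~\ref{sec:condorcet} and~\ref{sec:canonical} contain the applications, and Section~\ref{sec:discussion} concludes.
The longer proofs are in the Appendix.

\subsection{Related literature}

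The closest work is \citet{GN}, from which we take the model and the five axioms.
Their star vectors and their proof that the bottom tier is a lower interval of nonpositive scores are reused, for more general scores, in Lemmas~\ref{lem:order} and~\ref{lem:lower}.

\citet{Smith} and \citet{Young75} derive positional scoring from symmetry and consistency; see also \citet{Myerson}.
\citet{FBC} characterize runoff scoring rules, and the Baldwin rule among them, for social preference functions with parallel-universes tie-breaking.
\citet{BBP} study these rules further.
Consistency at the bottom is there required in the strong form, under which a nonempty intersection of two bottom sets \emph{equals} the bottom set of the combined electorate.
This corresponds to the endpoint $\theta=1$ of our family.
\citet{Lederer} characterizes Instant Runoff and three related rules through a weakened reinforcement axiom on whole rankings; these rules also remove an alternative of extreme score.
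At the other endpoint, elimination at the mean of an arbitrary score is considered by \citet{DNW}, and \citet{BDP} characterize the Nanson rule for three alternatives.
The third part of \textit{Bottom Consistency} is the weak consistency of \citet{Saari}, applied to the bottom tier.
The special role of the Borda score for Condorcet-consistent runoff rules goes back to \citet{Smith}.

Our proofs extend the rule to rational vectors, following \citet{Young75}, and sum relabeled copies of a profile, following \citet{HS} and \citet{GNnote}.
Scores with values in an ordered group are used by \citet{Pivato} to dispense with continuity.
The cutoff defined by \eqref{eq:intro} resembles the water-filling threshold in projection onto a simplex \citep[see][]{MA}.
We are not aware of an earlier use of it in an elimination rule.

\section{The model and notation}\label{sec:model}

\subsection{Profiles and voting rules}

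There is a countably infinite supply of voters and a set $A$ of $m\ge3$ alternatives.
A feasible set is a nonempty $B\subseteq A$, and we always write $q=|B|$.
A profile $\succ$ on $B$ assigns a strict ranking of $B$ to each member of a finite nonempty electorate.
The position of $x$ in voter $i$'s ranking is $r_i(x)$, with $1$ the best.
We write $\succ\cup\succ'$ for the union of profiles with disjoint electorates, $n*\!\succ$ for $n$ disjoint copies of $\succ$, and $\succ\!\!|_C$ for the restriction to $C\subseteq B$.

A voting rule $F$ assigns a weak order on $B$ to every profile on every feasible set $B$.
Its lowest indifference class is the \emph{bottom tier} $W_F(\succ)$.
Members of the bottom tier are \emph{eliminated}, and the other alternatives \emph{survive}.

\subsection{Majority margins and scores}

The margin $T_{xy}(\succ)$ is the number of voters preferring $x$ to $y$ minus the number preferring $y$ to $x$.
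A vector is \emph{centered} if its coordinates sum to zero.
A centered $w\in\R^q$ is a \emph{scoring vector}, and it gives the centered scores
$s^w_x(\succ)=\sum_i w_{r_i(x)}$.
The Borda vector $w_r=q+1-2r$ gives the Borda scores $\beta_x(\succ)=\sum_yT_{xy}(\succ)$.

Every skew-symmetric matrix of even integers is the margin matrix of a profile \citep{Debord}.
Taking a multiple of the matrix $(s_x-s_y)_{x,y}$, we see that every centered $s\in\Q^B$ is a Borda-score vector up to a positive factor.
The \emph{star vector} $u^x\in\Q^B$ equals $q-1$ at $x$ and $-1$ elsewhere.
We have $\sum_xu^x=0$, and $s=\frac1q\sum_xs_xu^x$ for every centered $s$.

\subsection{Axioms}

\textit{Anonymity} requires $F$ to be unchanged when the voters are renamed.
\textit{Neutrality} requires $F$ to commute with all permutations of $A$.
The next four axioms are those of \citet{GN}.

\axiom{Bottom Consistency}
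For profiles $\succ,\succ'$ on $B$ with disjoint electorates:
\begin{itemize}
\item[(B1)] $W_F(\succ)\cap W_F(\succ')\subseteq W_F(\succ\cup\succ')$;
\item[(B2)] if $W_F(\succ)=B$, then $W_F(\succ\cup\succ')=W_F(\succ')$;
\item[(B3)] if $W_F(\succ)=W_F(\succ')$, then $W_F(\succ\cup\succ')=W_F(\succ)$.
\end{itemize}

\axiom{Bottom Independence}
If $C=B\setminus W_F(\succ)$ is nonempty, then $F(\succ)|_C=F(\succ\!\!|_C)$.

\axiom{Weak Faithfulness}
If $q\ge2$ and there is one voter, that voter's first choice survives.

\axiom{Cancellation}
If all margins are zero, then $W_F(\succ)=B$.
\medskip

We call the restriction of $W_F$ to profiles on $B$ the \emph{step} of $F$ on $B$.
Under \textit{Bottom Independence}, $F$ is recovered from its steps by removing bottom tiers one after another, and any family of steps generates a rule satisfying this axiom \citep[Lemma~2]{GN}.
A neutral rule of this kind is therefore specified by one neutral step for each size $q\in\{2,\dots,m\}$.
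By Theorem~1 of \citet{GN}, the \emph{regular} recursive Borda rules are those satisfying \textit{Neutrality} and the four axioms above.

\section{Threshold Borda rules}\label{sec:borda}

\subsection{The elimination index}

Write $t^+=\max\{t,0\}$.
For a centered $s\in\R^B$ and $\theta\in[0,1]$, define
\[
k_x(s)=|\{y:s_y<s_x\}|,\qquad
\ell_x(s)=\sum_{y\in B}(s_x-s_y)^+,\qquad
J^\theta_x(s)=(1-\theta)s_x+\theta\ell_x(s).
\]
We call $\ell_x$ the \emph{lead} of $x$ and $J^\theta_x$ its \emph{index}.
The index is continuous, positively homogeneous, and subadditive in $s$.
If $s_y<s_x$, then $J^\theta_y(s)<J^\theta_x(s)$.
A minimum score has a nonpositive index, and a positive score has a positive index.

The index is the maximum of $(1-\theta+\theta|Y|)s_x-\theta\sum_{y\in Y}s_y$ over nonempty $Y\subseteq B$.
Hence it defines an explicit cutoff:
\begin{equation}\label{eq:cutoff}
J^\theta_x(s)\le0
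\quad\Longleftrightarrow\quad
s_x\le\min_{\emptyset\ne Y\subseteq B}\frac{\theta\sum_{y\in Y}s_y}{1-\theta+\theta|Y|}.
\end{equation}
The cutoff is the average score, zero, when $\theta=0$, and the minimum score when $\theta=1$.
An integer $\kappa$ will decide what happens exactly at the cutoff.

\begin{definition}\label{def:threshold}
For $q\ge3$, a pair $(\theta,\kappa)$ with $\theta\in[0,1]$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[(a)]
\item $\theta=0$ and $\kappa\in\{1,q-1\}$;
\item $\theta\in(0,1)$ is rational and $\kappa\in\{1,\dots,q-1\}$;
\item $\theta$ is irrational or equal to $1$, and $\kappa=1$.
\end{enumerate}
For such a pair, let
\[
\Delta^{\theta,\kappa}(s)=\{x:J^\theta_x(s)<0\}\cup
\{x:J^\theta_x(s)=0,\text{ and }k_x(s)=0\text{ or }k_x(s)\ge\kappa\}.
\]
The \emph{threshold Borda rule} with admissible pairs $(\theta_q,\kappa_q)_{q=3}^m$ recursively eliminates $\Delta^{\theta_q,\kappa_q}(\beta(\succ))$ when $q\ge3$ alternatives remain, and $\arg\min\beta(\succ)$ when $q\le2$.
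\end{definition}

The pair $(1,1)$ gives the Baldwin step $\arg\min s$, and $(0,1)$ gives the Nanson step $\{x:s_x\le0\}$.
The pair $(0,q-1)$ gives the strict Nanson step, which eliminates $\{x:s_x<0\}$ when $s\ne0$.
The intermediate pairs can lead to different winners.

\begin{example}
Let $B=\{a,b,c,d\}$, with $T_{ab}=10$, $T_{ac}=2$, $T_{da}=22$, and $T_{bc}=T_{bd}=T_{cd}=2$.
Then $\beta=(-10,-6,-2,18)$.
The Baldwin rule eliminates $a$ and goes on to elect $b$.
Both Nanson rules eliminate $a,b,c$ and elect $d$.
For $\theta=1/2$ the indices of $a,b,c$ are $-5,-1,5$, so $a$ and $b$ are eliminated and $c$ is elected.
\end{example}

\subsection{A classification of regular recursive Borda rules}

\begin{theorem}\label{thm:borda}
A voting rule satisfies \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Weak Faithfulness}, \textit{Cancellation}, and \textit{Bottom Independence} if and only if it is a threshold Borda rule.
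The admissible pairs $(\theta_q,\kappa_q)$ are uniquely determined by the rule.
\end{theorem}

The proof has three parts.
First, suppose that the $k$ lowest alternatives are eliminated, and ask whether the next one joins them.
Averaging over relabelings shows that the answer depends only on $k$ and on the score and lead of that alternative.
Second, (B1) and (B3) make both answers convex in these two quantities, so a line through the origin separates them.
Third, profiles in which two alternatives are near the cutoff force the lines for $k$ and $k+1$ to coincide.
Only the treatment of the line itself can vary with $k$, and this is recorded by $\kappa$.
Appendix~\ref{app:special} derives the theorem from the more general result of the next section.

\section{Recursive aggregation without Cancellation}\label{sec:general}

\subsection{Ordered scores and cuts}

Without \textit{Cancellation}, one score may break the ties of another.
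To cover this, let $G$ be a linearly ordered vector space over $\Q$, with nonnegative part $G_+$.
An \emph{ordered scoring vector} is a centered list $w_1,\dots,w_q$ spanning $G$.
It defines scores $s^w(\succ)\in G^B$ as before.
In the next definition, $d$ stands for a lead and $t$ for a score.

\begin{definition}\label{def:cut}
A \emph{cut} is a set $H\subseteq G_+\times G$ such that:
\begin{itemize}
\item[(C1)] $(0,t)\in H$ if and only if $t\le0$;
\item[(C2)] if $(d,t)\in H$, $0\le d'\le d$, and $t'\le t$, then $(d',t')\in H$;
\item[(C3)] $H$ and its complement in $G_+\times G$ are both closed under addition.
\end{itemize}
A chain of cuts $H_1\subseteq\dots\subseteq H_{q-2}$ is \emph{coherent} if, for $1\le k\le q-3$, $(d,t)\in H_k$, and $\delta\in G_+$,
\begin{equation}\label{eq:coherent}
(d+(k+1)\delta,\ t+\delta)\in H_{k+1}
\quad\Longrightarrow\quad
(d+k\delta,\ t+\delta)\in H_k.
\end{equation}
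\end{definition}

Every point of a cut has $t\le0$, and (C3) makes a cut invariant under multiplication by positive rationals.
A constant chain is coherent by (C2).
Concretely, a cut is a lexicographic half-space.\footnote{The differences $z'-z$, with $z\in H$ and with $z'$ zero or in the complement of $H$, form a pointed convex cone in $G^2$. Extend it to a linear order. By Hahn's embedding theorem, there are $\Q$-linear maps $f_1,\dots,f_n:G^2\to\R$ such that $H$ consists of the $z\in G_+\times G$ with $(f_1(z),\dots,f_n(z))$ lexicographically nonpositive. The proofs do not use this description.}

A coherent chain \emph{generates} the following step.
If $s=0$, eliminate all of $B$.
Otherwise, number the alternatives so that $s_1\le\dots\le s_q$, and put
\begin{equation}\label{eq:zeta}
\zeta_k=\Bigl(\sum_{j\le k}(s_{k+1}-s_j),\ s_{k+1}\Bigr),\qquad 1\le k\le q-2.
\end{equation}
Eliminate the first $k$ alternatives, where $k$ is the least index with $\zeta_k\notin H_k$, or $k=q-1$ if there is none.

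This procedure never separates equal scores, so the numbering is immaterial.
Indeed, $s_1=s_2$ gives $\zeta_1=(0,s_1)\in H_1$.
For $k\ge2$, $s_k=s_{k+1}$ gives $\zeta_k=\zeta_{k-1}$, and the cuts are nested.
Finally, all eliminated scores are nonpositive, whereas $s_q>0$.

\begin{theorem}\label{thm:general}
A voting rule satisfies \textit{Anonymity}, \textit{Neutrality}, \textit{Bottom Consistency}, and \textit{Bottom Independence} if and only if it is a recursive elimination rule whose step, for each size $q\ge2$, is generated by an ordered scoring vector and a coherent chain of cuts.
\end{theorem}

The proof is in Appendix~\ref{app:general}.
It first shows that (B1) and (B2) make everything except the positions of the alternatives irrelevant.
It then constructs the order on $G$ from star vectors and obtains the cuts by averaging.

\begin{example}\label{ex:lex}
Let $q\ge3$ and order $G=\Q^2$ lexicographically, with the centered plurality score as first coordinate and the Borda score as second.
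Take the constant chain whose cut consists of the pairs $(d,t)$ with $t\le0$ for which $d=0$ or $t$ has a negative first coordinate.
The resulting step eliminates the alternatives whose plurality scores are strictly below the average.
If all plurality scores are equal, it eliminates the Borda minimizers.
\end{example}

\subsection{Threshold scoring rules}

The freedom in Theorem~\ref{thm:general} beyond a real scoring vector and a weight concerns only ties.
It disappears under the usual continuity condition.

\axiom{Continuity}
For all profiles $\succ,\succ'$ on $B$, we have $W_F(n*\!\succ\cup\succ')\subseteq W_F(\succ)$ for all sufficiently large $n$.
\medskip

Call a step \emph{trivial} if it always returns $B$.

\begin{theorem}\label{thm:scoring}
\begin{enumerate}[(i)]
\item Let $F$ satisfy the axioms of Theorem~\ref{thm:general}, and let $q\ge2$.
If the step of size $q$ is not trivial, there are a nonzero scoring vector $w\in\R^q$ and $\theta\in[0,1]$ such that, at every profile on $q$ alternatives,
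\begin{equation}\label{eq:sandwich}
\{x:J^\theta_x(s^w(\succ))<0\}\subseteq W_F(\succ)\subseteq\{x:J^\theta_x(s^w(\succ))\le0\}.
\end{equation}
The vector $w$ is unique up to a positive factor, and $\theta$ is unique if $q\ge3$.
\item A voting rule satisfies those axioms and \textit{Continuity} if and only if it recursively eliminates $\{x:J^\theta_x(s^w(\succ))\le0\}$, where the real scoring vector $w$, possibly zero, and the weight $\theta$ depend only on $q$.
\end{enumerate}
\end{theorem}

We call $w$ in part (i) the \emph{leading scoring vector}.
Part (ii) places the runoff scoring rules, with simultaneous elimination of tied losers, and the mean-score elimination rules at the two ends of one family.
The proof is in Appendix~\ref{app:special}.
It uses the following lemma, which we also need in the next section.

\begin{lemma}\label{lem:profiles}
Let $w,w'\in\R^q$ be nonzero scoring vectors, and let $x\in B$.
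\begin{enumerate}[(a)]
\item If $w'$ is not a positive multiple of $w$, there is a profile with $s^w_x<0<s^{w'}_x$ whose numbers of ballots of each kind are invariant under the permutations fixing $x$.
\item Every nonzero centered $v\in\Q^B$ is a positive multiple of $s^w(\succ)$ for some profile $\succ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The open set of centered $p\in\R^q$ with $w\cdot p<0<w'\cdot p$ is a nonempty cone, so it contains an integer vector $p$.
For large $n$, take $n+p_r$ copies of every ranking that puts $x$ in position $r$.
The two scores of $x$ are $(q-1)!\,w\cdot p$ and $(q-1)!\,w'\cdot p$.

(b) Applying (a) to $-w$ and $w$ gives a profile with score vector $cu^x$, where $c>0$.
Its relabelings give $cu^y$ for all $y$.
Since $v=\frac1q\sum_y(v_y-\min v)u^y$, a union of copies of these profiles suffices.
\end{proof}

\section{Condorcet-consistent aggregation}\label{sec:condorcet}

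An alternative $x$ is a Condorcet winner if $T_{xy}>0$ for all $y\ne x$.
\textit{Condorcet Consistency} requires such an alternative to be ranked uniquely first.
\citet{GN} show that their five axioms imply this property.
The next result gives a converse in which positional scoring is not assumed.

\begin{theorem}\label{thm:condorcet}
A rule satisfying the axioms of Theorem~\ref{thm:general} is Condorcet consistent if and only if, for every $q\ge2$, its step is nontrivial and its leading scoring vector is a positive multiple of the Borda vector.

Consequently, a voting rule satisfies \textit{Anonymity}, \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Bottom Independence}, \textit{Continuity}, and \textit{Condorcet Consistency} if and only if it is a threshold Borda rule with $\kappa_q=1$ for all $q$.
\end{theorem}

\begin{proof}
A trivial step violates \textit{Condorcet Consistency}.
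Suppose that some leading vector $w$ is not a positive multiple of the Borda vector.
Lemma~\ref{lem:profiles}(a) gives a profile, symmetric in the alternatives other than $x$, with $s^w_x<0<\beta_x$.
By symmetry, $T_{xy}=\beta_x/(q-1)>0$ and $s^w_y>0$ for every $y\ne x$.
Thus $x$ is a Condorcet winner, whereas \eqref{eq:sandwich} gives $W_F(\succ)=\{x\}$.

Conversely, a Condorcet winner has a positive Borda score in every feasible set that contains it and another alternative.
If all leading vectors are Borda vectors, \eqref{eq:sandwich} shows that it survives until it is alone.
The last assertion follows from Theorem~\ref{thm:scoring}(ii), because $\Delta^{\theta,1}(s)=\{x:J^\theta_x(s)\le0\}$.
\end{proof}

The next corollary shows that the parameters in Theorem~\ref{thm:borda} can be recovered from the winners alone.

\begin{corollary}\label{cor:winners}
For any two distinct regular recursive Borda rules, there is a profile at which the unique winner of one belongs to the bottom tier of the other and is not among its winners.
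\end{corollary}

\begin{proof}
Name the rules $F,F'$ so that $x\in W_{F'}(\succ)\setminus W_F(\succ)$ at some profile, and choose $y\in W_F(\succ)$.
Then $\beta(\succ)\ne0$, so neither bottom tier is $B$.
For each $z\ne x$ surviving under $F$, add a profile whose only positive margins are $T_{xz}=T_{zy}=T_{yx}=2n$.
This preserves the Borda scores and hence both bottom tiers.
For large $n$, the alternative $x$ is a Condorcet winner among the survivors under $F$.
It is therefore the unique winner under $F$.
\end{proof}

\section{Axiomatizations of the canonical rules}\label{sec:canonical}

Additional axioms can now be read as restrictions on the parameters.
The first axiom below is due to \citet{GN}.
Following them, call $z$ a \emph{dummy} if all its margins are zero.

\axiom{Survival Consistency}
If $x$ survives at two profiles with disjoint electorates, it survives at their union, unless the bottom tier of the union is $B$.

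\axiom{Condorcet Loser Elimination}
If $T_{xy}(\succ)<0$ for all $y\ne x$, then $x\in W_F(\succ)$.

\axiom{Dummy Independence}
If $q\ge2$ and $z$ is a dummy, then $W_F(\succ)\setminus\{z\}=W_F(\succ\!\!|_{B\setminus\{z\}})$.

\begin{proposition}\label{prop:parameters}
Let $F$ be the threshold Borda rule with pairs $(\theta_q,\kappa_q)_{q=3}^m$.
\begin{enumerate}[(i)]
\item Each of \textit{Survival Consistency} and \textit{Condorcet Loser Elimination} holds if and only if $\theta_q=0$ for all $q$.
\item \textit{Dummy Independence} holds if and only if $\theta_q=\theta_m$ and $\kappa_q=\min\{\kappa_m,q-1\}$ for all $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that all weights are zero.
At nonzero score vectors of a given size, survival is then described either by $s_x>0$ or by $s_x\ge0$.
Both conditions are preserved by addition, and both fail for a Condorcet loser.

Now suppose that $\theta_q>0$, and choose a rational $\varepsilon\in(0,\theta_q)$.
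Let $s$ equal $-\varepsilon$ at $x$, equal $-1$ at one other alternative, and take a common positive value elsewhere so as to be centered.
Then $J^{\theta_q}_x(s)=\theta_q-\varepsilon>0$.
The skew-symmetric matrix given by
\[
T_{xy}=\frac{s_x}{q-1},\qquad T_{yz}=\frac{s_y-s_z}{q-1}\qquad(y,z\ne x)
\]
has row sums $s$.
At a profile realizing a positive multiple of it, $x$ is a Condorcet loser and survives.
Next, unite the relabelings of this profile that fix $x$, one at a time.
The score of $x$ stays negative, so no bottom tier along the way is $B$.
\textit{Survival Consistency} would make $x$ survive in the full union, where it has the minimum score.

(ii) A dummy $z$ has score zero, and deleting it preserves the other scores.
It also preserves $\ell_x$ and $k_x$ whenever $s_x\le0$.
Hence $W_F(\succ)\setminus\{z\}$ is given by the formula for $\Delta^{\theta_q,\kappa_q}$, evaluated on the remaining $q-1$ scores.
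For $q\le3$ this is the set of minimizers, as required.
For $q\ge4$, a zero index among these scores implies $k_x\le q-3$, so the formula is that of the admissible pair $(\theta_q,\min\{\kappa_q,q-2\})$.
Every Borda-score vector on $B\setminus\{z\}$ arises in this way after doubling: rank $z$ first in one copy of the profile and last in another.
By uniqueness in Theorem~\ref{thm:borda}, the axiom holds exactly when this pair equals $(\theta_{q-1},\kappa_{q-1})$ for all $q\ge4$.
\end{proof}

Combining this proposition with Theorems~\ref{thm:borda} and~\ref{thm:condorcet} gives the following.

\begin{theorem}\label{thm:canonical}
\begin{enumerate}[(i)]
\item The regular recursive Borda rules satisfying \textit{Dummy Independence} correspond one-to-one to the pairs $(\theta,\kappa)$ admissible for $m$.
The pair used at size $q$ is $(\theta,\min\{\kappa,q-1\})$.
\item Exactly two of these rules satisfy \textit{Condorcet Loser Elimination}, namely the Nanson and strict Nanson rules.
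The same holds for \textit{Survival Consistency}.
\item The Nanson rule is the only voting rule satisfying \textit{Anonymity}, \textit{Neutrality}, \textit{Bottom Consistency}, \textit{Survival Consistency}, \textit{Bottom Independence}, \textit{Continuity}, and \textit{Condorcet Consistency}.
\end{enumerate}
\end{theorem}

Part (iii) is a counterpart for the Nanson rule of the characterization of the Baldwin rule by \citet{FBC}.
It holds for any number of alternatives and uses no axiom about dummies.

\section{Discussion and concluding remarks}\label{sec:discussion}

\subsection{The shape of the cutoff}

A simpler way to interpolate between the Nanson and Baldwin rules is to eliminate $x$ when $s_x\le\theta\min_ys_y$.
For three alternatives this agrees with \eqref{eq:cutoff}.
For four it can violate (B3), as Appendix~\ref{app:independence} shows.
When two electorates eliminate the same set, they may disagree about which of its members is worst.
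Theorem~\ref{thm:borda} shows that a consistent cutoff must instead be computed from the total score of the eliminated set and its size.

\subsection{Scope of the classification}

Theorems~\ref{thm:borda} and~\ref{thm:scoring}(ii) give explicit parameters for all rules in their classes.
Theorem~\ref{thm:general} is also an exact characterization, but it describes ties through chains of lexicographic half-spaces, for which we give no unique normal form.
Example~\ref{ex:lex} shows that lexicographic steps do occur.
We have not treated rules that satisfy neither \textit{Anonymity} nor \textit{Cancellation}.

\begin{center}
\Large\textbf{Appendix}
\end{center}
\appendix
\numberwithin{lemma}{section}

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

Fix $B$ with $q\ge2$.
It suffices to show that an anonymous and neutral step $W$ on $B$ satisfies (B1)--(B3) if and only if it has the stated form.
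We begin by assuming these axioms.

\subsection{Reduction to ordered scores}

Let $V$ be the space of rational vectors indexed by the rankings of $B$, and let $\one$ be the all-ones vector.
By \textit{Anonymity}, profiles can be identified with the nonzero nonnegative integer vectors in $V$.
\textit{Neutrality} gives $W(\one)=B$.
By (B3) and (B2), $W$ is unchanged by replication and by adding $\one$.

For $v\in V$, define $W(v)=W(nv+n'\one)$, where $n,n'$ are positive integers making the argument a profile.
Any two such profiles become equal after replication and addition of copies of $\one$, so this is well defined.
The extension is neutral, is invariant under positive rational scaling, and satisfies (B1)--(B3) for sums of vectors.
It equals $B$ on $\Q\one$, and in particular at $0$.

For a group $\Gamma$ of permutations of $B$, let $v^\Gamma$ be the average of the vectors $\sigma v$, $\sigma\in\Gamma$.
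Let $\Gamma_x$ be the group of all permutations fixing $x$.
We use three facts.
\begin{itemize}
\item[(A1)] If $x\in W(v)$ and $\Gamma\subseteq\Gamma_x$, then $x\in W(v^\Gamma)$.
\item[(A2)] If $\Gamma$ preserves the set $W(v)$, then $W(v^\Gamma)=W(v)$.
\item[(A3)] If $x\in W(v)$ and $W(-v^{\Gamma_x})=B$, then $x\in W(-v)$.
\end{itemize}
The first two follow from \textit{Neutrality} with (B1) and (B3), respectively.
For the third, apply (B1) to
$-v=\sum_{\sigma\in\Gamma_x\setminus\{\mathrm{id}\}}\sigma v-|\Gamma_x|v^{\Gamma_x}$.

Let $Z$ be the space of centered vectors in $\Q^q$.
Define $\pi(v)_x\in Z$ by letting its $r$th coordinate be the total weight of the rankings with $x$ in position $r$, minus $1/q$ times the total weight of $v$.
The linear map $\pi$ takes values in the space of matrices with zero row and column sums.
It is onto this space: differences of two rankings related by a transposition are mapped to the matrices $(e_x-e_y)(e_r-e_{r'})^\top$, which span it.
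Here $e_x$ and $e_r$ denote unit vectors.

\begin{lemma}\label{lem:positions}
$W(v)$ depends only on $\pi(v)$.
\end{lemma}

\begin{proof}
Each orbit of $\Gamma_x$ consists of the rankings with $x$ in a given position.
If $\pi(v)=0$, these orbits have equal total weights, so $v^{\Gamma_x}\in\Q\one$.
By (B1) and (A3), the set $L_x=\{v\in\ker\pi:x\in W(v)\}$ is therefore a subspace.
Since $W$ is nonempty, these finitely many subspaces cover $\ker\pi$.
A rational vector space is not a finite union of proper subspaces, so some $L_x$ equals $\ker\pi$.
By \textit{Neutrality}, all of them do.
Thus $W=B$ on $\ker\pi$, and (B2) completes the proof.
\end{proof}

We may now regard $W$ as a map on the centered vectors in $Z^B$.

\begin{lemma}\label{lem:order}
There are an ordered scoring vector $w$, with values in some $G$, and a map $\Delta$ on the centered vectors in $G^B$ such that $W(\succ)=\Delta(s^w(\succ))$.
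For $g>0$ in $G$,
\begin{equation}\label{eq:stars}
\Delta(gu^x)=B\setminus\{x\},\qquad\Delta(-gu^x)=\{x\}.
\end{equation}
\end{lemma}

\begin{proof}
For $p\in Z$, \textit{Neutrality} shows that $W(pu^x)$ is $\{x\}$, $B\setminus\{x\}$, or $B$, and that the same case occurs for all $x$.
Recall that $W(0)=B$.
If one of $W(pu^x)$ and $W(-pu^x)$ is $B$, then so is the other, by (B2).
Otherwise they are different, by (B3).

Call $p$ null if $W(pu^x)=B$, and positive if $W(pu^x)=B\setminus\{x\}$.
For every non-null $p$, exactly one of $p$ and $-p$ is positive.
The null vectors form a subspace $Z_0$.
The positive vectors are closed under addition, positive scaling, and addition of null vectors.
They therefore define a linear order on $G=Z/Z_0$.

If a centered $s\in Z^B$ has all its coordinates in $Z_0$, then $s=\frac1q\sum_xs_xu^x$ has $W(s)=B$.
By (B2), $W$ factors through a map $\Delta$ on the centered vectors in $G^B$.
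Take $w_r$ to be the class of $e_r-\frac1q(1,\dots,1)$.
\end{proof}

The quotient maps are linear, onto, and compatible with relabeling.
Hence $\Delta$ inherits \textit{Neutrality}, scale invariance, (B1)--(B3), and (A1)--(A3).

\begin{lemma}\label{lem:lower}
If $x\in\Delta(s)$, then $s_x\le0$, and $y\in\Delta(s)$ whenever $s_y\le s_x$.
\end{lemma}

\begin{proof}
We have $s^{\Gamma_x}=s_xu^x/(q-1)$, so (A1) and \eqref{eq:stars} give $s_x\le0$.
Let $y\ne x$ satisfy $s_y\le s_x$, let $\tau$ exchange $x$ and $y$, and put $g=(s_x-s_y)/q\ge0$.
Then $s=\tau s+gu^x+(-gu^y)$.
The alternative $y$ is eliminated at each of the three summands, so (B1) applies.
\end{proof}

In particular, minimizers are always eliminated, and $\Delta(s)=B$ only at $s=0$.

\subsection{Construction of the cuts}

For $Y\subseteq B\setminus\{x\}$, write $d_{Y,x}(s)=\sum_{y\in Y}(s_x-s_y)$.
Suppose that $1\le k=|Y|\le q-2$.
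Let $\xi_k(d,t)$ be the centered vector equal to
\[
t-\frac dk\ \text{ on }Y,\qquad t\ \text{ at }x,\qquad\frac{d-(k+1)t}{q-k-1}\ \text{ elsewhere}.
\]
It is linear in $(d,t)$.
Define
\[
H_k=\{(d,t)\in G_+\times G:x\in\Delta(\xi_k(d,t))\}.
\]
By \textit{Neutrality}, this set does not depend on the choice of $Y$ and $x$.

The average of $s$ over the permutations that fix $x$ and preserve $Y$ is $\xi_k(d_{Y,x}(s),s_x)$.
Hence (A1) and (A2) give
\begin{align}
x\in\Delta(s)\text{ and }d_{Y,x}(s)\ge0&\ \Longrightarrow\ (d_{Y,x}(s),s_x)\in H_k,\label{eq:in}\\
\Delta(s)=Y&\ \Longrightarrow\ (d_{Y,x}(s),s_x)\notin H_k.\label{eq:out}
\end{align}

\begin{lemma}
Each $H_k$ is a cut.
\end{lemma}

\begin{proof}
If $t\le0$, then $x$ is a minimizer of $\xi_k(0,t)$.
Together with Lemma~\ref{lem:lower}, this gives (C1).
By (B1), $H_k$ is closed under addition.
Adding points $(0,t)$ with $t\le0$ shows that it is closed under lowering the second coordinate.

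Let $M$ be the set of points of $G_+\times G$ outside $H_k$ with $t\le0$.
At such a point, the coordinates of $\xi_k(d,t)$ outside $Y$ are all at least $t$.
Lemma~\ref{lem:lower} then gives $\Delta(\xi_k(d,t))=Y$.
By (B3), $M$ is closed under addition.

Now let $(d,t)\in H_k$ and $0\le d'\le d$, and put $\delta=d-d'$.
If $(\delta,0)\in M$, then $(d',t)\notin M$, since otherwise $(d,t)\in M$.
If $(\delta,0)\in H_k$, note that $\xi_k(\delta,0)^{\Gamma_x}=0$.
By (A3), $x$ is eliminated at $-\xi_k(\delta,0)$, and by (B1) also at $\xi_k(d,t)-\xi_k(\delta,0)$.
In either case $(d',t)\in H_k$, which proves (C2).

Finally, consider two points outside $H_k$.
If both lie in $M$, so does their sum.
If one has $t>0$, the sum is coordinatewise at least the other, and so lies outside $H_k$ by (C2).
\end{proof}

\begin{lemma}
The cuts $H_1,\dots,H_{q-2}$ form a coherent chain that generates $\Delta$.
\end{lemma}

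\begin{proof}
Let $k\le q-3$ and $(d,t)\in H_k$.
Suppose either that $\delta=0$, or that $\delta>0$ and $(d+(k+1)\delta,t+\delta)\in H_{k+1}$.
In both cases $t+\delta\le0$.
Take a set $Y$ of size $k$ and two further alternatives $y,x$.
Let $s$ be the centered vector equal to $t-d/k$ on $Y$, to $t$ at $y$, to $t+\delta$ at $x$, and to a common value elsewhere.
This last value is nonnegative.

If $x$ survived, Lemma~\ref{lem:lower} would give $\Delta(s)=Y$, or else $\delta>0$ and $\Delta(s)=Y\cup\{y\}$.
The first case contradicts \eqref{eq:out} for $(Y,y)$, and the second contradicts \eqref{eq:out} for $(Y\cup\{y\},x)$.
Thus $x\in\Delta(s)$.
For $\delta=0$, applying \eqref{eq:in} to $(Y\cup\{y\},x)$ gives $(d,t)\in H_{k+1}$, so the cuts are nested.
Applying \eqref{eq:in} to $(Y,x)$ gives $(d+k\delta,t+\delta)\in H_k$, which is coherence.

For any $s\ne0$, Lemma~\ref{lem:lower} shows that $\Delta(s)$ consists of the $k$ lowest alternatives for some $1\le k\le q-1$.
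By \eqref{eq:in}, $\zeta_j\in H_j$ for $j<k$.
By \eqref{eq:out}, $\zeta_k\notin H_k$ if $k\le q-2$.
Hence the chain generates $\Delta$.
\end{proof}

\subsection{The converse}

Let $\Delta$ be generated by an arbitrary coherent chain.

\begin{lemma}\label{lem:tests}
We have $x\in\Delta(s)$ if and only if $s_x\le0$ and
\[
\bigl(d_{Y,x}(s)^+,\ s_x\bigr)\in H_{|Y|}
\quad\text{for all }Y\subseteq B\setminus\{x\}\text{ with }1\le|Y|\le q-2.
\]
More precisely, if $x\notin\Delta(s)=Y$, then either $|Y|=q-1$ and $s_x>0$, or the displayed condition fails for this $Y$.
\end{lemma}

\begin{proof}
The case $s=0$ is immediate, so let $s\ne0$ and number the alternatives as in \eqref{eq:zeta}.
Suppose that $x\notin\Delta(s)=Y$, and put $k=|Y|$.
If $k=q-1$, then $s_x=s_q>0$.
Otherwise $(d_{Y,x}(s),s_x)$ is coordinatewise at least $\zeta_k\notin H_k$, and (C2) applies.

Suppose instead that $x\in\Delta(s)$ has number $n+1$.
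Then $s_x\le0$, and $\zeta_j\in H_j$ for $j\le n$.
If $n=0$, every $d_{Y,x}(s)^+$ is zero and (C1) suffices.
Otherwise put
\[
\eta_j=\Bigl(\sum_{i\le j}(s_x-s_i),\ s_x\Bigr),\qquad1\le j\le n.
\]
We have $\eta_n=\zeta_n\in H_n$.
For $j<n$ and $\delta=s_x-s_{j+1}\ge0$,
\[
\eta_{j+1}=\zeta_j+((j+1)\delta,\delta),\qquad\eta_j=\zeta_j+(j\delta,\delta).
\]
Coherence and downward induction therefore give $\eta_j\in H_j$ for all $j\le n$.
For any $Y$, the quantity $d_{Y,x}(s)^+$ is at most the first coordinate of $\eta_j$ with $j=\min\{|Y|,n\}$.
The conclusion follows from (C2) and nestedness.
\end{proof}

The step $\Delta\circ s^w$ is anonymous and neutral, and scores add across electorates.
Since $(d+d')^+\le d^++(d')^+$, the conditions of Lemma~\ref{lem:tests} are preserved by addition of score vectors.
This gives (B1).
Condition (B2) holds because $\Delta(s)=B$ only at $s=0$.

For (B3), let $\Delta(s)=\Delta(s')=Y$.
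By (B1), $Y\subseteq\Delta(s+s')$.
Let $x\notin Y$.
If $|Y|=q-1$, then $s_x+s'_x>0$.
Otherwise $d_{Y,x}$ is positive at both vectors, and the condition for $Y$ fails at both.
By (C3), it fails at their sum.
In either case $x\notin\Delta(s+s')$.
This completes the proof of Theorem~\ref{thm:general}.\qed

\section{Proofs of Theorems~\ref{thm:scoring} and~\ref{thm:borda}}\label{app:special}

We first show that the cuts in a coherent chain can differ only along a common boundary.

\begin{lemma}\label{lem:collapse}
If $(d,t)\in H_{k+1}$, then $(\lambda d,t)\in H_k$ for every rational $\lambda\in[0,1)$.
\end{lemma}

\begin{proof}
Call a rational $\varepsilon\in(0,1]$ good if $((1-\varepsilon)d,t)\in H_k$.
By (C1), $1$ is good.
If $\varepsilon$ is good, put $\delta=\varepsilon d/(k+1)$.
Then $((1-\varepsilon)d,t-\delta)\in H_k$, and adding $((k+1)\delta,\delta)$ to this point gives $(d,t)\in H_{k+1}$.
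Coherence yields $(d-\delta,t)\in H_k$, so $\varepsilon/(k+1)$ is good.
Thus there are arbitrarily small good numbers, and (C2) completes the proof.
\end{proof}

Suppose that $G\ne\{0\}$, and let $g=\max_r|w_r|$.
Every element of $G$ lies between two rational multiples of $g$.
Therefore
\[
\varphi(h)=\inf\{\rho\in\Q:h\le\rho g\}=\sup\{\rho\in\Q:h\ge\rho g\}
\]
defines a $\Q$-linear, weakly increasing map $G\to\R$ with $\varphi(g)=1$.

\begin{lemma}\label{lem:slope}
There is $\theta\in[0,1]$ such that, with $f(d,t)=(1-\theta)\varphi(t)+\theta\varphi(d)$ on $G_+\times G$,
\[
\{f<0\}\subseteq H_k\subseteq\{f\le0\}\qquad\text{for all }k.
\]
\end{lemma}

\begin{proof}
For $q=2$ there is nothing to prove.
For rational $\rho\in[0,1]$, let $z(\rho)=(\rho g,(\rho-1)g)$.
The $\rho$ with $z(\rho)\in H_k$ form an initial interval containing $0$; let $\rho_k$ be its supremum.
Nestedness gives $\rho_k\le\rho_{k+1}$.
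If $\rho<1$ and $z(\rho)\in H_{k+1}$, Lemma~\ref{lem:collapse} and rescaling give
\[
z\Bigl(\frac{\lambda\rho}{\lambda\rho+1-\rho}\Bigr)\in H_k\qquad\text{for all rational }\lambda\in[0,1).
\]
Letting $\lambda\to1$ gives $\rho\le\rho_k$.
Hence all $\rho_k$ have a common value, which we write as $1-\theta$.

Since $f(z(\rho))=\rho-(1-\theta)$, both inclusions hold at the points $z(\rho)$.
By rescaling, they hold at all $(ag,bg)$ with rational $a\ge0\ge b$.

If $f(d,t)<0$, choose rationals $a>\varphi(d)$ and $b>\varphi(t)$ with $(1-\theta)b+\theta a<0$.
Then $b<0$ and $(ag,bg)\in H_k$, so $(d,t)\in H_k$ by (C2).
If $f(d,t)>0$ and $t\le0$, then $\varphi(d)>0$.
Choose rationals $0<a<\varphi(d)$ and $b<\varphi(t)$ with $(1-\theta)b+\theta a>0$.
Then $(ag,bg)\notin H_k$, so $(d,t)\notin H_k$.
Points with $t>0$ lie in no cut.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scoring}]
(i) Represent the step as in Theorem~\ref{thm:general}.
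Since it is nontrivial, $G\ne\{0\}$.
The real scoring vector $(\varphi(w_r))_r$ is nonzero.
If $s$ is the ordered score vector of a profile, its real score vector is $\bar s=(\varphi(s_x))_x$.
Take $\theta$ from Lemma~\ref{lem:slope}.

If $J^\theta_x(\bar s)<0$, then $s_x<0$.
Moreover, $f(d_{Y,x}(s)^+,s_x)\le J^\theta_x(\bar s)<0$ for all $Y$.
Lemmas~\ref{lem:slope} and~\ref{lem:tests} give $x\in\Delta(s)$.

Conversely, let $x\in\Delta(s)$ and $Y=\{y:s_y<s_x\}$.
Since $s_x\le0$, we have $|Y|\le q-2$.
Also $J^\theta_x(\bar s)=f(d_{Y,x}(s),s_x)$.
This is nonpositive, directly if $Y$ is empty and by the same two lemmas otherwise.
We have proved \eqref{eq:sandwich}.

From now on, $w$ denotes a real scoring vector.
Suppose that nonzero $w$ and $w'$ both satisfy \eqref{eq:sandwich}, with possibly different weights, and are not positively proportional.
At the profile of Lemma~\ref{lem:profiles}(a), the first forces $W_F=\{x\}$ and the second forces $x\notin W_F$, a contradiction.
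If $q\ge3$ and $\theta<\theta'$, choose rationals $d>0>t$ with
\[
(1-\theta)t+\theta d<0<(1-\theta')t+\theta'd.
\]
The two expressions are the indices of $x$ at $\xi_1(d,t)$.
By Lemma~\ref{lem:profiles}(b), $\theta$ and $\theta'$ cannot both satisfy \eqref{eq:sandwich}.

(ii) A trivial step has the required form with $w=0$.
For a nontrivial step satisfying \textit{Continuity}, suppose that $J^\theta_x(s^w(\succ))\le0$.
By Lemma~\ref{lem:profiles}(b), choose $\succ'$ whose score vector is a positive multiple of $-u^x$.
If $\theta<1$, subadditivity makes the index of $x$ negative at $n*\!\succ\cup\succ'$.
If $\theta=1$, then $x$ is the unique minimizer there, and all other indices are positive.
In both cases $x\in W_F(n*\!\succ\cup\succ')$ for all $n$.
\textit{Continuity} gives $x\in W_F(\succ)$.

Conversely, let $G\subseteq\R$ be the rational span of the coordinates of $w$, and let
\[
H=\{(d,t)\in G_+\times G:t\le0,\ (1-\theta)t+\theta d\le0\}.
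\]
This is a cut.
The point $\zeta_k$ consists of the lead and score of alternative $k+1$, and the index increases with the score.
Thus the constant chain $H$ generates $\{x:J^\theta_x\le0\}$, and Theorem~\ref{thm:general} gives the four axioms.
\textit{Continuity} follows from continuity and homogeneity of the index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borda}]
\emph{Step 1: the chains of admissible pairs.}
Let $G=\Q$, let $(\theta,\kappa)$ be admissible, and write $f(d,t)=(1-\theta)t+\theta d$.
Let $R$ be the set of rational points with $d>0$ and $f(d,t)=0$.
It is empty if $\theta$ is irrational or equal to $1$, and is a single rational ray otherwise.
Define subsets of $\Q_+\times\Q$ by
\begin{equation}\label{eq:chain}
H_k=\{(0,t):t\le0\}\cup\{f<0\}\cup
\begin{cases}R&\text{if }k\ge\kappa,\\ \emptyset&\text{if }k<\kappa.\end{cases}
\end{equation}
For $\theta<1$, each is $\{f\le0\}$ or $\{f<0\}\cup\{0\}$.
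For $\theta=1$, each is $\{(0,t):t\le0\}$.
Hence they are nested cuts.
The chain is constant unless $0<\theta<1$.
In that case \eqref{eq:coherent} is trivial for $\delta=0$, and for $\delta>0$ it follows from
\[
f(d+k\delta,t+\delta)<f(d+(k+1)\delta,t+\delta)\le0.
\]

The generating procedure can stop at $k$ only if $s_k<s_{k+1}$.
For such $k\le q-2$, the alternative $x$ numbered $k+1$ has $k_x(s)=k$, a positive lead, and $f(\zeta_k)=J^\theta_x(s)$.
So $\zeta_k\in H_k$ exactly when $x\in\Delta^{\theta,\kappa}(s)$.
The set $\Delta^{\theta,\kappa}(s)$ is a lower interval of the scores, contains the minimizers, and contains no alternative of positive score.
It follows that the chain generates $\Delta^{\theta,\kappa}$.

By Theorem~\ref{thm:general}, every threshold Borda rule satisfies \textit{Neutrality}, \textit{Bottom Consistency}, and \textit{Bottom Independence}.
It satisfies \textit{Cancellation} because $\Delta^{\theta,\kappa}(0)=B$, and \textit{Weak Faithfulness} because positive scores survive.

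\smallskip
\emph{Step 2: the axioms force Borda scores.}
Let $F$ satisfy the five axioms.
Take profiles $\succ,\succ'$ with equal margins and disjoint electorates.
Let $\succ^-$ be a reversed copy of $\succ$ on a third electorate.
Both $\succ\cup\succ^-$ and $\succ'\cup\succ^-$ have zero margins.
\textit{Cancellation} and (B2) give
\[
W_F(\succ)=W_F(\succ\cup\succ'\cup\succ^-)=W_F(\succ').
\]
Overlapping electorates can be compared through a copy disjoint from both.
Hence the steps, and therefore $F$, are anonymous, and Theorem~\ref{thm:general} applies.

A generated step returns $B$ only at the zero score vector.
Thus $\succ\cup\succ^-$ and $\succ'\cup\succ^-$ both have zero ordered scores, and so profiles with equal margins have equal ordered scores.
Consider two voters.
The first places $x,y$ in positions $r,r+1$, and the second places $y,x$ in positions $r',r'+1$.
Exchanging $x$ and $y$ on both ballots preserves all margins.
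Comparing the scores of $x$ gives $w_r-w_{r+1}=w_{r'}-w_{r'+1}$.
As $w$ is centered, $w_r=(q+1-2r)h$ for some $h\in G$.
If $h\le0$, a single voter's first choice has the minimum score, contrary to \textit{Weak Faithfulness}.
Hence $h>0$, and we may identify $G$ with $\Q$ and $s^w$ with $\beta$.
For $q=2$ the step is now $\arg\min\beta$.

\smallskip
\emph{Step 3: the axioms force an admissible pair.}
Let $q\ge3$.
Since $\varphi$ is a positive multiple of the identity, Lemma~\ref{lem:slope} and (C1) determine every $H_k$ outside $R$.
If $R$ is empty, the chain is \eqref{eq:chain} with $\kappa=1$.
Otherwise each $H_k$ contains all of the ray $R$ or none of it.
Nestedness then gives \eqref{eq:chain} for some $\kappa\in\{1,\dots,q-1\}$.
If $\theta=0$, then $R=\{(d,0):d>0\}$, and Lemma~\ref{lem:collapse} with $\lambda=1/2$ shows that $R\subseteq H_{k+1}$ implies $R\subseteq H_k$.
In this case $\kappa\in\{1,q-1\}$.
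The pair is therefore admissible, and Step~1 identifies the step as $\Delta^{\theta,\kappa}$.

\smallskip
\emph{Step 4: uniqueness.}
The weight is unique by Theorem~\ref{thm:scoring}(i).
If $R$ is empty, only $\kappa=1$ is admissible.
Otherwise take $(d,t)\in R$.
For $1\le k\le q-2$, the alternative $x$ has index zero at $\xi_k(d,t)$ and exactly $k$ alternatives below it.
It is eliminated there if and only if $k\ge\kappa$.
These vectors are Borda-score vectors up to positive factors, so the rule determines $\kappa$.
\end{proof}

\section{Logical independence}\label{app:independence}

Each part of \textit{Bottom Consistency} is needed in Theorem~\ref{thm:borda}, with $m\ge4$ in the case of (B3).
The rules generated by the following steps satisfy the other two parts and the other four axioms.
Score vectors are given up to a common positive factor.

\paragraph{Without (B1).}
Eliminate every alternative that does not maximize $\beta$, and all of $B$ if $\beta=0$.
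The second alternative is eliminated at $(4,2,-6)$ and at $(-6,2,4)$, but survives at their sum.

\paragraph{Without (B2).}
With $n$ voters, eliminate $x$ if $\beta_x\le n/2$.
Elimination and survival are described by linear inequalities, so (B1) and (B3) hold.
Adding enough pairs of opposite rankings to a one-voter profile changes its bottom tier to $B$, so (B2) fails.

\paragraph{Without (B3).}
Eliminate $x$ if $\beta_x\le\frac12\min_y\beta_y$.
Superadditivity of the minimum gives (B1), and (B2) holds because the bottom tier is $B$ only at $\beta=0$.
At $(-8,-4,-3,15)$ and at $(-4,-8,-3,15)$, exactly the first two alternatives are eliminated.
At the sum $(-12,-12,-6,30)$, the third is eliminated as well.

\end{document}
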